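\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{xspace}
\usepackage[boxruled,linesnumbered,noline]{algorithm2e}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\rknap}{{\sf Robust-KnapCenter}\xspace}
\newcommand{\rmat}{{\sf Robust-MatCenter}\xspace}
\newcommand{\opt}{\mathsf{OPT}}
\newcommand{\cost}{\mathit{cost}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\kb}{\mathcal{B}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calT}{\mathcal{T}}

\begin{document}

\title{A Simple Proof for Knapsack and Matroid Centers with Outliers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The knapsack center problem with outliers asks for a set of centers, of total
weight within a budget, that serves $p$ points of a metric space within the
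smallest possible radius. Chen, Li, Liang and Wang found a 3-approximation that
may exceed the budget by a factor of $1+\epsilon$. The later proofs of this
theorem use linear programming, and the one that respects the budget uses the
ellipsoid method. This paper contains the following.
\begin{enumerate}
\item We give a short, self-contained proof of the theorem, with $\epsilon=0$.
The algorithm is deterministic. It repeats the Hochbaum--Shmoys clustering, and
between repetitions each point passes one chip to the pivot of its cluster. The
analysis is a count of chips.
\item We show that the same clusterings serve other constraints. They give
combinatorial algorithms with ratio 3 for matroid center with outliers and ratio
2 for $k$-center with outliers. Both ratios were previously reached through
linear programming.
\end{enumerate}
\end{abstract}

\section{Introduction}

Let $(V,d)$ be a metric space on $n$ vertices, and let $1\le p\le n$ be an
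integer. For a set of centers $\calS\subseteq V$, let $\cost_p(\calS)$ be the
least $r$ such that at least $p$ vertices lie within distance $r$ of $\calS$. The
other vertices may be discarded as \emph{outliers}. A robust center problem asks
for a feasible $\calS$ minimizing $\cost_p(\calS)$. We write $\opt$ for the
minimum, and assume that some nonempty set is feasible.

The problems differ in which sets are feasible. In \emph{robust $k$-center} the
requirement is $|\calS|\le k$. In \rknap, each vertex $v$ has a weight
$w(v)\ge0$, and $w(\calS)=\sum_{v\in\calS}w(v)$ must be at most a budget $\kb$.
In \rmat, $\calS$ must be independent in a matroid $\calM$ on $V$, which is
presented by an independence oracle.

Chen, Li, Liang and Wang \cite{CLLW} initiated the study of the last two
problems. The result they call their main theorem \cite[Theorem~6]{CLLW} states
that, for every fixed $\epsilon>0$, one can find in polynomial time a set $\calS$
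with $\cost_p(\calS)\le3\opt$ and $w(\calS)\le(1+\epsilon)\kb$. Our purpose is to
prove this theorem simply.

\subsection{Our Results}

For \rknap, we prove the theorem of Chen et al.\ with no violation of the budget
(Theorem~\ref{thm:knap}). This stronger statement is due to Chakrabarty and
Negahbani \cite{CN}; our contribution is the proof. It occupies
Section~\ref{sec:main} and relies on no outside result.

The idea is as follows. Hochbaum and Shmoys \cite{HS} split $V$ into clusters
around well-separated \emph{pivots} and open centers next to the pivots. With
outliers this can fail, since a pivot may be an outlier while its cluster
consists of vertices that the optimum serves. Let $A$ be a set of $p$ vertices
served by the optimum. What we need is a clustering in which the pivots lying in
$A$ have at least $p$ vertices in their clusters. We do not try to identify $A$.
We cluster repeatedly, always taking as the next pivot a vertex with the fewest
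chips, and after each round every vertex passes a chip to its pivot. A round is
bad exactly when $A$ loses chips. Since chips never move to a richer vertex, $A$
cannot keep losing them for long.

Next, we observe that these clusterings do not depend on the constraint. Changing
one line of the algorithm gives a 3-approximation for \rmat and a
2-approximation for robust $k$-center. It also handles a constant number of
knapsack constraints, with a $1+\epsilon$ violation of all but one
(Section~\ref{sec:other}). Thus the one argument also yields Theorems~2, 3 and~5
of \cite{CLLW} for unit demands, with the ratio in Theorem~3 lowered from 7 to 3.

\subsection{Related Work}

We know of three earlier proofs of the theorem. Chen et al.\ \cite{CLLW} analyze
a weighted form of the greedy algorithm of Charikar et al.\ \cite{CKMN} through a
long chain of inequalities, and then enumerate $n^{O(1/\epsilon)}$ sets of heavy
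centers. Harris, Pensyl, Srinivasan and Trinh \cite{HPST} give a shorter proof.
They solve an LP relaxation, run the Hochbaum--Shmoys clustering in decreasing
order of fractional coverage, and round an extreme point of a second LP. This may
exceed the budget by twice the largest weight, so heavy centers must again be
enumerated.

The third proof, by Chakrabarty and Negahbani \cite{CN}, is the closest to ours.
They use the same clustering, and then choose at most one center near each pivot
by dynamic programming or matroid intersection. We take this last step from them.
To find a good order for the pivots, they define a coverage polytope with a
variable for every feasible set, turn each bad order into a separating
hyperplane, and run the ellipsoid method. We replace the polytope, the separation
argument and the ellipsoid method by the chip rule and Lemma~\ref{lem:chips}.
Compared with \cite{HPST}, we need neither LP and no enumeration.

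Trading the ellipsoid method for repeated reweighting is a familiar theme; see
\cite{AHK}. Our chip process is an instance of the \emph{weak diffusion game} of
Carlotti and Herrman \cite{CH}, and the inequality in Lemma~\ref{lem:chips} also
follows from their digraph encodings. We prove it directly. We have not seen this
game used for clustering. The random pivot rule of Section~\ref{sec:random} is
that of Ailon, Charikar and Newman \cite{ACN}, whose analysis for correlation
clustering also exploits its symmetry.

For \rmat, the ratio 3 was obtained in \cite{HPST,CN} by LP methods. The best
combinatorial ratio we know of is 5, due to Anegg, Vargas Koch and Zenklusen
\cite{AVZ}, whose algorithm also allows vertices to count with arbitrary weights
toward $p$. For robust $k$-center, LP rounding gives ratio 2 \cite{CGK,HPST},
while the best polynomial-time combinatorial ratio we know of is the 3 of
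\cite{CKMN}; see \cite{BDG} for a recent account.

\section{The Knapsack Center Problem with Outliers}

\subsection{A 3-Approximation for \rknap}\label{sec:main}

\begin{theorem}\label{thm:knap}
There is a deterministic polynomial-time algorithm for \rknap that returns a set
$\calS$ with $\cost_p(\calS)\le3\opt$ and $w(\calS)\le\kb$.
\end{theorem}

Algorithm~\ref{alg:main} takes a trial radius $r$. The \emph{disk} of a vertex
$v$ is $\B(v)=\{u\in V: d(u,v)\le r\}$. Each round produces a set $\calT$ of
pivots and a map $\pi:V\to\calT$. Let $s(v)=|\pi^{-1}(v)|$ be the size of the
cluster of the pivot $v$. Distinct pivots are more than $2r$ apart, so their
disks are disjoint. A \emph{selection} is a set formed by taking at most one
vertex from the disk of each pivot. Its \emph{value} is the sum of $s(v)$ over
the pivots $v$ whose disks it meets.

\begin{algorithm}[ht]
\caption{Algorithm for \rknap with trial radius $r$}\label{alg:main}
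Give $n-1$ chips to each vertex.

\For{$p(n-p)+1$ rounds}{
  Set $\calT\leftarrow\emptyset$ and declare every vertex unassigned.

  \While{some vertex is unassigned}{
    Add to $\calT$ an unassigned vertex $v$ with the fewest
    chips.\label{line:pivot}

    Assign $\pi(u)\leftarrow v$ for each unassigned $u$ with $d(u,v)\le2r$,
    including $u=v$.
  }
  Find a lightest selection $\calS$ of value at least $p$. If $w(\calS)\le\kb$,
  return $\calS$.\label{line:select}

  Simultaneously, every vertex $u$ passes one chip to $\pi(u)$.
}
Report failure.
\end{algorithm}

The chips and clusters do not depend on line~\ref{line:select}, so we may speak
of all $p(n-p)+1$ rounds even if the algorithm returns early. Write $c(u)$ for
the number of chips on $u$, and $c(A)=\sum_{u\in A}c(u)$. A vertex $u$ is still
unassigned when $\pi(u)$ is chosen. Hence, before the chips of a round are
passed,
\begin{equation}\label{eq:down}
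c(\pi(u))\le c(u)\qquad\text{for all }u\in V.
\end{equation}

\begin{lemma}\label{lem:chips}
Between rounds, every set of $k$ vertices holds at least $k(k-1)$ chips.
\end{lemma}

\begin{proof}
This is true initially. Suppose it is true of all sets at the start of a round.
Fix a set $A$ of size $k$, let $J=\{u\in A:\pi(u)\notin A\}$, and let $j=|J|$.
Only $j$ chips leave $A$ in this round, so it suffices to show that
$c(A)\ge k(k-1)+j$ at its start. There are two cases.
\begin{enumerate}
\item Some $u\in J$ has $c(u)\le2k-j$. By \eqref{eq:down}, the vertex
$v=\pi(u)\notin A$ also has $c(v)\le2k-j$. Then
\[
c(A)=c(A\cup\{v\})-c(v)\ge(k+1)k-(2k-j)=k(k-1)+j.
\]
\item Every $u\in J$ has $c(u)>2k-j$ (this includes $J=\emptyset$). Then
\[
c(A)=c(A\setminus J)+c(J)\ge(k-j)(k-j-1)+j(2k-j)=k(k-1)+j.\qedhere
\]
\end{enumerate}
\end{proof}

\begin{lemma}\label{lem:select}
{\rm(a)} In any round, a selection $\calS$ of value at least $p$ has
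$\cost_p(\calS)\le3r$.
{\rm(b)} If $\calO\subseteq V$ has $\cost_p(\calO)\le r$, then in some round a
subset of $\calO$ is a selection of value at least $p$.
\end{lemma}

\begin{proof}
(a) A center in the disk of a pivot $v$ is within $r+2r$ of each of the $s(v)$
vertices in the cluster of $v$, and the clusters are disjoint.

(b) Let $A$ consist of $p$ vertices within distance $r$ of $\calO$. Each round
changes $c(A)$ by $|\pi^{-1}(A)|-p$. The set $A$ starts with $p(n-1)$ chips and,
by Lemma~\ref{lem:chips}, always keeps at least $p(p-1)$. The difference is
$p(n-p)$, so $A$ cannot lose chips in all $p(n-p)+1$ rounds. Thus
$|\pi^{-1}(A)|\ge p$ in some round. In that round, take one vertex of
$\calO\cap\B(v)$ for each pivot $v\in A$. This is a selection of value
$\sum_{v\in\calT\cap A}s(v)=|\pi^{-1}(A)|\ge p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:knap}]
Any set returned by Algorithm~\ref{alg:main} meets the budget, and has cost at
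most $3r$ by Lemma~\ref{lem:select}(a). If $r\ge\opt$, then some set is returned,
by Lemma~\ref{lem:select}(b) applied to an optimal solution $\calO$: every subset
of $\calO$ has weight at most $\kb$. Now $\opt$ is one of the distances $d(u,v)$,
possibly with $u=v$. Trying these as $r$ in increasing order, we first succeed at
some $r\le\opt$.

It remains to carry out line~\ref{line:select}, which is a knapsack problem with
small profits. Let $\calT=\{v_1,\dots,v_h\}$, and let $a_i$ be the least weight
of a vertex in $\B(v_i)$. For $0\le i\le h$ and $q\le p$, let $F(i,q)$ be the
least weight of a selection of value at least $q$ from the first $i$ disks. Then
$F(i,q)=0$ for $q\le0$ and $F(0,q)=\infty$ for $q>0$. In all other cases,
\[
F(i,q)=\min\{F(i-1,q),\ a_i+F(i-1,q-s(v_i))\}.
\]
This gives $F(h,p)$, and a selection attaining it, in $O(np)$ steps.
\end{proof}

A round takes $O(n^2)$ operations. Since failure at $r$ implies $r<\opt$, we may
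also use binary search over the distances, for a total of $O(n^4\log n)$
operations. When $p=n$ there is a single round, and we recover the algorithm of
\cite{HS}.

\subsection{Random Pivots}\label{sec:random}

The proof of Theorem~\ref{thm:knap} is complete. We add that if randomness is
allowed, even the chips can be dropped.

\begin{lemma}\label{lem:random}
Suppose line~\ref{line:pivot} chooses $v$ uniformly among the unassigned
vertices. Then for every set $A$ of $p$ vertices, a single round has
$|\pi^{-1}(A)|\ge p$ with probability at least $1/(n-p+1)$.
\end{lemma}

\begin{proof}
Let $u\ne v$, and condition on the set $U$ of unassigned vertices at the start of
an iteration of the while loop. If $u,v\in U$ and $d(u,v)\le2r$, the iteration
sets $\pi(u)=v$ with probability $1/|U|$ and sets $\pi(v)=u$ with probability
$1/|U|$. Otherwise it does neither. Summing over iterations gives
$\Pr[\pi(u)=v]=\Pr[\pi(v)=u]$, and therefore
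\[
\mathbb{E}\,|\pi^{-1}(A)|=\sum_{v\in A}\sum_{u\in V}\Pr[\pi(u)=v]
=\sum_{v\in A}\sum_{u\in V}\Pr[\pi(v)=u]=p.
\]
As $|\pi^{-1}(A)|$ is an integer at most $n$, the probability $\alpha$ in
question satisfies $p\le(1-\alpha)(p-1)+\alpha n$. This is the claimed bound.
\end{proof}

Consequently, for $r\ge\opt$, running $\lceil(n-p+1)\ln(1/\delta)\rceil$
independent rounds succeeds with probability at least $1-\delta$.

\section{Matroid and Other Constraints}\label{sec:other}

In this section only line~\ref{line:select} changes, so Lemma~\ref{lem:select}
continues to hold. The radius is found as before. We use one standard result,
\emph{weighted matroid intersection}: given independence oracles for two matroids
on a common ground set with nonnegative weights, a common independent set of
maximum weight can be found by a combinatorial polynomial-time algorithm
\cite[Chapter~41]{Sch}.

\begin{theorem}\label{thm:mat}
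There are deterministic combinatorial polynomial-time algorithms with ratio 3 for
\rmat and ratio 2 for robust $k$-center.
\end{theorem}

\begin{proof}
The selections of a round are the independent sets of a partition matroid. Give
weight $s(v)$ to each vertex in the disk of the pivot $v$, and weight 0 to the
vertices in no such disk. Intersecting this matroid with $\calM$ yields a most
valuable selection that is independent in $\calM$. We return it if its value is
at least $p$. Subsets of an independent set are independent, so by
Lemma~\ref{lem:select} this happens in some round when $r\ge\opt$, and the cost
is at most $3r$.

For robust $k$-center, take the $k$ pivots with the largest clusters (all pivots,
if there are fewer). Return these pivots as centers if their clusters contain at
least $p$ vertices in total; the cost is then at most $2r$. When $r\ge\opt$,
Lemma~\ref{lem:select}(b) gives a round with a selection of value at least $p$
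that meets at most $k$ disks, so the algorithm returns.
\end{proof}

Finally, suppose there are nonnegative weights $w_1,\dots,w_m$ and budgets
$\kb_1,\dots,\kb_m$, and that $\calS$ is feasible when $w_j(\calS)\le\kb_j$ for
all $j$. The next theorem was proved in \cite{CLLW} for $p=n$ and in \cite{CN} in
general. Its proof needs only the usual rounding of weights, and is given in
Appendix~\ref{apx:multi}.

\begin{theorem}\label{thm:multi}
For fixed $m$ and $\epsilon>0$, one can find in polynomial time a set $\calS$
with $\cost_p(\calS)\le3\opt$, $w_m(\calS)\le\kb_m$, and
$w_j(\calS)\le(1+\epsilon)\kb_j$ for all $j<m$.
\end{theorem}

\section{Concluding Remarks and Open Problems}

For each radius, a list of $p(n-p)+1$ clusterings, computed without looking at
the constraint on the centers, suffices for all the problems above. Random pivots
need only $O(n-p+1)$ rounds for a constant success probability, and we do not
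know whether a deterministic rule can match this. Our count uses the fact that a
bad round costs $A$ at least one whole chip, so it does not directly cover the
arbitrary vertex weights allowed in \cite{AVZ}. We have also not treated demands,
where each vertex scales its own distance. LP-based constant factors are known
for demands with outliers \cite{BCCN}, and it would be good to have an equally
elementary argument for them.

\appendix

\section{Proof of Theorem~\ref{thm:multi}}\label{apx:multi}

Call a vertex $u$ \emph{eligible} if $w_j(u)\le\kb_j$ for all $j$. Feasible sets
contain only eligible vertices, and we consider only selections of eligible
vertices. A constraint $j<m$ with $\kb_j=0$ then holds automatically and can be
dropped. For the other $j<m$, put
\[
w'_j(u)=\Big\lfloor\frac{n\,w_j(u)}{\epsilon\kb_j}\Big\rfloor,
\qquad K=\lfloor n/\epsilon\rfloor .
\]
If $w_j(\calS)\le\kb_j$, then $w'_j(\calS)\le K$. Conversely, if
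$w'_j(\calS)\le K$, then
$w_j(\calS)\le(\epsilon\kb_j/n)(K+|\calS|)\le(1+\epsilon)\kb_j$.
Write $w'(u)$ for the vector $(w'_j(u))_{j<m}$.

Consider a round with pivots $v_1,\dots,v_h$. For an integer vector $b$ with
entries at most $K$, let $F(i,q,b)$ be the least $w_m(\calS)$ over selections
$\calS$ from the first $i$ disks that have value at least $q$ and satisfy
$w'(\calS)\le b$ coordinatewise. It is $\infty$ if $b$ has a negative entry.
Otherwise it is $0$ when $q\le0$, it is $\infty$ when $i=0<q$, and in the
remaining cases
\[
F(i,q,b)=\min\Big\{F(i-1,q,b),\
\min_{u\in\B(v_i)\text{ eligible}}
\big[w_m(u)+F\big(i-1,\,q-s(v_i),\,b-w'(u)\big)\big]\Big\}.
\]
There are $O(n^2(K+1)^{m-1})$ entries to compute. In line~\ref{line:select},
return a selection attaining $F(h,p,(K,\dots,K))$ if this number is at most
$\kb_m$. A returned set obeys the stated weight bounds, and has cost at most $3r$
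by Lemma~\ref{lem:select}(a). For $r\ge\opt$ some set is returned, by
Lemma~\ref{lem:select}(b), because every subset $\calS$ of an optimal solution
has $w'(\calS)\le(K,\dots,K)$ and $w_m(\calS)\le\kb_m$. \qed

\end{document}
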